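\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A linking argument for toric moment fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
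We give a short finite-dimensional proof of Woodward's theorem that a
moment fiber of a toric orbifold, compact or not, is non-displaceable
whenever its Hori-Vafa potential has a critical point. The proof uses a
gradient flow on a space of trigonometric polynomials and the Euler
class of a sum of line bundles over a product of two-spheres. It
involves no holomorphic curves, and applies without change to
bulk-deformed potentials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A subset $L$ of a symplectic manifold or orbifold is called {\em
non-displaceable} if it meets its image under every Hamiltonian
diffeomorphism. Since Floer \cite{floer}, the usual way of establishing
this property for a Lagrangian has been to construct its Floer
cohomology and show that it is non-zero. For moment fibers of compact
toric manifolds this was carried out by Cho-Oh \cite{chooh} in the Fano
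case and by Fukaya-Oh-Ohta-Ono \cite{fooo1}, \cite{fooo2} in general;
Entov-Polterovich \cite{ep} obtained related results from quasi-states.
Woodward \cite{wood} presented the toric variety as a quotient of a
vector space and counted disks in the vector space. This removed the
need for virtual chains, and extended the results to orbifolds and to
non-compact quotients. In this paper we prove his theorem without Floer
theory.

The setting is as follows. Let $H = U(1)^N$ act on $X = \C^N$ in the
standard way, and identify its Lie algebra $\h$ with $\R^N$ so that
$\exp(w) = (e^{iw_1},\ldots,e^{iw_N})$. Put
$$ \mu : X \to \R^N, \qquad \mu_j(z) = |z_j|^2/2 . $$
Fix $c \in \R^N$ and take $-(\mu + c)$ as moment map for $H$. Let
$G \subset H$ be a subtorus with induced moment map $\Phi: X \to
\g^\vee$, and assume that $G$ has finite stabilizers on $\Phi^{-1}(0)$.
Then $X \qu G = \Phi^{-1}(0)/G$ is a toric orbifold for $T = H/G$, and
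$-(\mu + c)$ descends to its moment map $\Psi: X \qu G \to \ft^\vee$.
Write $v_j \in \ft$ for the image of minus the $j$-th basis vector of
$\h$, and $l_j(\lambda) = 2\pi (\lan \lambda, v_j \ran - c_j)$. Thus
\begin{equation} \label{dict}
 \g = \Big\{ w \in \R^N \ \Big| \ \sum_j w_j v_j = 0 \Big\}, \qquad
 l_j(\Psi([z])) = 2\pi \mu_j(z).
\end{equation}
For $\lambda$ in the interior of the image of $\Psi$, the fiber
$L_\lambda = \Psi^{-1}(\lambda)$ is a Lagrangian torus. Let $\Lambda_0$
be the ring of formal series $\sum_k a_k q^{d_k}$ with $a_k \in \C$ and
$0 \le d_k \to \infty$. The {\em Hori-Vafa potential} of the fiber is
$$ W_\lambda^G(\beta) = \sum_{j=1}^N e^{\lan v_j,\beta \ran}
 q^{l_j(\lambda)}, \qquad
 \beta \in H^1(L_\lambda,\Lambda_0) \cong \ft^\vee \otimes \Lambda_0 . $$

\begin{theorem}[{Woodward \cite[Theorem 1.1]{wood}}] \label{main}
The fiber $L_\lambda$ is non-displaceable in $X \qu G$ for every
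$\lambda$ such that $W_\lambda^G$ has a critical point.
\end{theorem}

We use the critical point only through a linear-algebraic consequence.
It is a version of the leading term equations of \cite{fooo1},
\cite{fooo2}; see Kim-Lee \cite{kimlee} for a tropical treatment.

\begin{definition} \label{baldef}
A vector $r \in [0,\infty)^N$ is {\em $G$-balanced} if for each $a \in
\{ r_1,\ldots,r_N \}$ there is a vector $w^a \in \g \cap \Z^N$ with
$$ w^a_j \neq 0 \ \text{ if } r_j = a, \qquad
   w^a_j = 0 \ \text{ if } r_j > a . $$
\end{definition}

\begin{theorem} \label{upstairs}
Let $G \subset H$ be any subtorus and let $r$ be $G$-balanced. Then the
torus $\mu^{-1}(r) \subset X$ is not displaced by the flow of any
$G$-invariant time-dependent Hamiltonian.
\end{theorem}

\begin{example}
If $G$ is a circle with non-zero weights, then $r$ is $G$-balanced
exactly when $r_1 = \cdots = r_N$. This gives the Clifford torus, its
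analogues in weighted projective spaces, and, for weights $(1,1,-1)$, a
fiber in the blow-up of $\C^2$.
\end{example}

\begin{example}
Let $\g$ be spanned by $(1,1,0,0)$ and $(0,-k,1,1)$ with $k \ge 2$, and
let $r = (a,a,b,b)$ with $2b > ka > 0$. The two spanning vectors serve as
$w^a$ and $w^b$. This gives a non-displaceable fiber in the $k$-th
Hirzebruch surface, which is not Fano.
\end{example}

The proof of Theorem \ref{upstairs} takes place in a space of
trigonometric polynomials whose lowest frequency is $-m$. In Section
\ref{loops} we build from the vectors $w^a$ a family of such loops with
non-positive action and non-zero Euler class. In Section \ref{action} we
push the family down by the gradient flow of an action functional. The
Euler class prevents the action from dropping by more than a constant,
independent of $m$, so that there is a point with small gradient. As $m
\to \infty$ these points produce an intersection. Theorem \ref{main} is
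deduced in Section \ref{fibers}.

The proof in \cite{wood} rests on compactness, transversality, gluing and
orientations for moduli spaces of disks and strips, and on the $A_\infty$
algebras and bimodules built from them. Cho-Poddar \cite{chopoddar} treat
compact orbifolds by means of holomorphic orbi-disks. Abreu-Macarini
\cite{am} obtain many cases by products and reduction from basic examples,
for which they quote Floer theory, and Tamarkin \cite{tamarkin} treats the
Clifford torus by microlocal sheaf theory. Here the only tools beyond
calculus are Gronwall's inequality and the basic properties of Thom and
Euler classes \cite{ms}. On the other hand, we find no new
non-displaceable fibers (see Section \ref{bulksec}). Nor do we recover the
further results of \cite{wood} that compute Floer cohomology and bound the
number of transverse intersections.

The methods are classical. Closest to ours is the work of Fortune-Weinstein
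\cite{fw}, Fortune \cite{fortune} and especially Givental \cite{givental},
who found Hamiltonian fixed points on projective spaces and toric
manifolds by lifting to $\C^N$ and applying equivariant topology to an
action functional or generating function with Lagrange multipliers. Their
multipliers lie in $\g$; ours range over all of $\h$, although the
symmetry group is still $G$. Fourier truncation and linking go back to
Rabinowitz \cite{rab} and Benci-Rabinowitz \cite{br}. The variational
description of leafwise intersections is due to Moser \cite{moser}. It was
developed by Ekeland-Hofer \cite{eh}, who also exploited a symmetry of the
Hamiltonian, by Albers-Frauenfelder \cite{af}, and, with several
multipliers, by Kang \cite{kang}. What we add is the family of Proposition
\ref{family}, which converts a critical point of the potential into a
linking statement.

\section{Families of polynomial loops} \label{loops}

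In this section we construct the family of loops. This is the only step
in which Definition \ref{baldef} is used.

\subsection{Trigonometric polynomials}

Give $X$ the real inner product $\lan z,z' \ran = \operatorname{Re} \sum_j
z_j \overline{z'_j}$. For a function $f$ on $[0,2\pi]$ write
$$ \av(f) = \frac{1}{2\pi} \int_0^{2\pi} f(t)\, dt, \qquad
 \| f \|^2 = \av(|f|^2) . $$
Fix an integer $m \ge 1$ and put $n = mN$. Let $E$ be the
finite-dimensional space of loops
$$ x(t) = \sum_{k=-m}^{n} \hat x_k e^{ikt}, \qquad \hat x_k \in X, $$
with the norm $\| \cdot \|$ and the pointwise action of $G$. We write $x_j$
for the $j$-th coordinate of $x$. The {\em action}, the {\em mean moment}
and the {\em negative part} of $x$ are
$$ A(x) = \tfrac12 \av \lan -i \dot x, x \ran
        = \tfrac12 \sum_k k |\hat x_k|^2, \qquad
   \bar\mu_j(x) = \tfrac12 \| x_j \|^2, $$
$$ x^- = (\hat x_{-m},\ldots,\hat x_{-1}) \in X^m . $$

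\subsection{A family with non-positive action}

\begin{proposition} \label{family}
Suppose that $r$ is $G$-balanced. There exist a principal $G$-bundle $P$
over $B = (S^2)^n$ and a continuous equivariant map $\xi : P \to E$ such
that
\begin{enumerate}
\item[(a)] the vector bundle $V = P \times_G X^m$ has non-zero Euler class;
\item[(b)] $\bar\mu(\xi) = r$ and $A(\xi) \le 0$ at every point of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j(1),\ldots,j(n)$ be a list in which each of $1,\ldots,N$ occurs $m$
times, and put $a_p = r_{j(p)}$. Let $\cO(d)$ be the Hermitian line bundle
of degree $d$ on $S^2$, and $Q$ the unit circle bundle of $\cO(1)$. Define
$P$ to be the bundle induced from the $U(1)^n$-bundle $Q^n \to B$ by the
homomorphism
$$ U(1)^n \to G, \qquad (e^{i\theta_1},\ldots,e^{i\theta_n}) \mapsto
 \exp \Big( \sum_p \theta_p w^{a_p} \Big). $$
The line bundle associated to the $j$-th coordinate of $X$ is then
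$$ \cL_j = \cO(w^{a_1}_j) \boxtimes \cdots \boxtimes \cO(w^{a_n}_j). $$

(a) We have $V \cong \cL_{j(1)} \oplus \cdots \oplus \cL_{j(n)}$ and
$c_1(\cL_j) = \sum_p w_j^{a_p} h_p$, where $h_p \in H^2(B)$ is the
generator of the $p$-th factor. Since $h_p^2 = 0$,
$$ \int_B e(V) = \sum_{\sigma \in S_n} \ \prod_{p=1}^n
 w^{a_p}_{j(\sigma(p))} . $$
By Definition \ref{baldef}, the term indexed by $\sigma$ vanishes unless
$a_{\sigma(p)} \le a_p$ for all $p$. Summing over $p$ shows that these
inequalities must all be equalities. In that case the term equals
$\prod_j (w_j^{r_j})^m$, which is non-zero and does not depend on
$\sigma$. The identity permutation gives such a term, so the sum is
non-zero.

(b) Choose disjoint disks $D_1,\ldots,D_N \subset S^2$. For each $p$ and
$j$ choose continuous sections $f_{pj}, g_{pj}$ of $\cO(w_j^{a_p})$ without
common zeros, such that
\begin{equation} \label{support}
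 g_{pj} = 0 \ \text{ outside } D_j, \qquad
 g_{pj} \equiv 0 \ \text{ if } r_j > a_p .
\end{equation}
If $r_j > a_p$ this is possible because the bundle is trivial. Otherwise,
take $f_{pj}$ to vanish only at the center of $D_j$, which can be done
since the bundle is trivial away from that point, and take $g_{pj}$ to be
supported in $D_j$ and non-zero at the center. For $b = (b_1,\ldots,b_n)
\in B$ define
$$ \eta_j(b)(t) = e^{-imt} \prod_{p=1}^n
 \big( f_{pj}(b_p) + g_{pj}(b_p) e^{it} \big), \qquad
 \xi_j(b) = \sqrt{2 r_j}\, \frac{\eta_j(b)}{\| \eta_j(b) \|} . $$
Here $\eta_j(b)$ is a trigonometric polynomial with coefficients in the
fiber of $\cL_j$ at $b$. It is not zero, because a product of non-zero
polynomials in $e^{it}$ is not zero. Its frequencies lie between $-m$ and
$d_j(b) - m$, where
$$ d_j(b) = \# \{ p \mid g_{pj}(b_p) \neq 0 \} \le n . $$
So $\xi = (\xi_1,\ldots,\xi_N)$ is a continuous section of $P \times_G E$,
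that is, an equivariant map $P \to E$, and $\bar\mu(\xi) = r$. By
\eqref{support}, for each $p$ there is at most one $j$ with $g_{pj}(b_p)
\neq 0$, and this $j$ satisfies $r_j \le a_p$. Therefore
\[ A(\xi(b)) \le \sum_j r_j (d_j(b) - m)
 \le \sum_p a_p - m \sum_j r_j = 0 . \qedhere \]
\end{proof}

\section{The action functional} \label{action}

In this section we prove Theorem \ref{upstairs}. Throughout, $r$ is
$G$-balanced and $P,V,\xi$ are as in Proposition \ref{family}.

\subsection{Linking}

Let $G$ act on $\R^N \times E$ through the second factor, and consider the
subsets
$$ \Gamma = \R^N \times \xi(P), \qquad
 \Sigma = \{ (\tau,x) \mid \tau = r - \bar\mu(x), \ x^- = 0 \} . $$

\begin{lemma} \label{link}
Let $(\psi_s)_{s \in \R}$ be a $G$-equivariant flow on $\R^N \times E$
which fixes every $(\tau,x)$ with $|\tau|$ sufficiently large. Then
$\psi_s(\Gamma)$ meets $\Sigma$ for every $s$.
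\end{lemma}

\begin{proof}
The set $\Sigma$ is the zero set of the equivariant map
$$ \Theta: \R^N \times E \to \R^N \times X^m, \qquad
 \Theta(\tau,x) = (\tau - r + \bar\mu(x), x^-) . $$
Let $D \subset \R^N$ be a closed ball around $0$ so large that the flow
fixes $\partial D \times E$ pointwise. By equivariance, the map $\Theta
\circ \psi_s \circ (\mathrm{id} \times \xi)$ defines a section $\Theta_s$
of the bundle $\R^N \oplus V$ over $D \times B$. Since $\bar\mu(\xi) = r$,
we have $\Theta_0 = (\tau,\xi^-)$. On $\partial D \times B$ the section
$\Theta_s$ equals $\Theta_0$ and has no zeros. Hence the pull-back of the
Thom class by $\Theta_s$ is an element of
$$ H^{N+2n}(D \times B, \partial D \times B) \cong
 H^N(D,\partial D) \otimes H^{2n}(B) $$
which is independent of $s$. For $s = 0$ it is the product of a generator
of $H^N(D,\partial D)$ with $e(V)$, and so is non-zero by Proposition
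\ref{family} (a). A section without zeros pulls back the Thom class to
zero. So $\Theta_s$ vanishes somewhere.
\end{proof}

\subsection{Almost critical points}

Fix a $G$-invariant Hamiltonian $K \in C_c^\infty((0,2\pi) \times X)$ and
put $C = \max |K|$. Let $\phi$ be the time-$2\pi$ map of Hamilton's
equation $\dot y = i \nabla K_t(y)$. For $(\tau,x) \in \R^N \times E$
define a path $y : [0,2\pi] \to X$ by
$$ y(t) = e^{-it\tau} x(t), \quad \text{that is,} \quad
 y_j(t) = e^{-it\tau_j} x_j(t) . $$
The {\em action functional} is the smooth function on $\R^N \times E$
given by
$$ F(\tau,x) = A(x) + \tau \cdot (r - \bar\mu(x)) - \av K_t(y(t)) . $$
It is $G$-invariant, because $K$ is invariant and $H$ is abelian. By
Proposition \ref{family} (b), and since $A(x) \ge 0$ whenever $x^- = 0$,
\begin{equation} \label{bounds}
 F \le C \ \text{ on } \Gamma, \qquad
 F \ge |\tau|^2 - C \ \text{ on } \Sigma .
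\end{equation}
Let $\Pi$ be the $L^2$-orthogonal projection onto $E$, and let $\nabla_j K$
be the $j$-th complex coordinate of $\nabla K$. With $\tau$ acting as a
diagonal matrix, the gradient of $F$ is
\begin{align}
 \nabla_x F &= -i \dot x - \tau x - \Pi u, \qquad
   u(t) := e^{it\tau} \nabla K_t(y(t)), \label{gradx} \\
 \partial_{\tau_j} F &= r_j - \bar\mu_j(x)
   + \av \big( t \lan \nabla_j K_t(y), i y_j \ran \big) . \label{gradtau}
\end{align}

\begin{proposition} \label{almost}
There is a point $(\tau,x) \in \R^N \times E$ with
$$ |\tau|^2 \le 2C(m+1), \qquad \| \nabla F(\tau,x) \|^2 \le 2C/m . $$
\end{proposition}

\begin{proof}
Choose a compactly supported smooth function $\chi : \R^N \to [0,1]$ equal
to $1$ on the ball $|\tau|^2 \le 2C(m+1)$. The vector field $-\chi(\tau)
\nabla F$ is $G$-invariant. It is also complete: along a non-constant
trajectory $\tau$ stays in the support of $\chi$, and there $\nabla_x F$
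grows at most linearly in $x$ by \eqref{gradx}. By Lemma \ref{link} it has
a trajectory $\gamma(s) = (\tau(s),x(s))$ with $\gamma(0) \in \Gamma$ and
$\gamma(m) \in \Sigma$. By \eqref{bounds},
\begin{equation} \label{energy}
 \int_0^m \chi \| \nabla F \|^2 \, ds = F(\gamma(0)) - F(\gamma(m))
 \le 2C - |\tau(m)|^2 .
\end{equation}
Put $I = \int_0^m \| \gamma' \|^2 ds$. Since $\chi^2 \le \chi$, we have $I +
|\tau(m)|^2 \le 2C$. Applying the Cauchy-Schwarz inequality twice gives,
for $s \in [0,m]$,
$$ |\tau(s)| \le |\tau(m)| + \sqrt{mI} \le \sqrt{2C(m+1)} . $$
So $\chi = 1$ along this part of the trajectory, and \eqref{energy} shows
that $\| \nabla F \|^2 \le 2C/m$ at one of its points.
\end{proof}

\subsection{Intersection points}

We now let $m$ vary. The constants implied by the notation $O(\cdot)$
depend only on $K$ and $r$.

\begin{proposition} \label{approx}
The path $y$ associated to a point $(\tau,x)$ as in Proposition
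\ref{almost} satisfies
$$ y(2\pi) = \phi(y(0)) + O(m^{-1/2}), \qquad
 \mu(y(0)) = \mu(y(2\pi)) = r + O(m^{-1/2}) . $$
\end{proposition}

\begin{proof}
Since $K$ has compact support, the function $u$ and the last term of
\eqref{gradtau} are uniformly bounded. Equation \eqref{gradtau} therefore
gives $\| y \| = \| x \| = O(1)$. Equation \eqref{gradx} gives
\begin{equation} \label{ydot}
 \dot y = e^{-it\tau} (\dot x - i \tau x)
        = i e^{-it\tau} ( \nabla_x F + \Pi u ),
\end{equation}
so that $\| \dot y \| = O(1)$. Differentiating the definition of $u$, we
obtain
$$ \| \dot u \| = O( |\tau| + 1 + \| \dot y \| ) = O(m^{1/2}) . $$
As $K_t$ vanishes for $t$ near $0$ and $2\pi$, the function $u$ is a smooth
loop. The frequencies $k$ discarded by $\Pi$ all have $|k| > m$, so
Parseval's identity gives $\| u - \Pi u \| \le \| \dot u \| / m =
O(m^{-1/2})$. By \eqref{ydot}, the error in Hamilton's equation,
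$$ \eps := \dot y - i \nabla K_t(y)
 = i e^{-it\tau} ( \nabla_x F + \Pi u - u ), $$
satisfies $\| \eps \| = O(m^{-1/2})$. The vector field $i \nabla K_t$ is
uniformly Lipschitz, so the first claim follows from Gronwall's inequality.

For the second claim, note that
$$ \frac{d}{dt} \mu_j(y) = \lan y_j, \dot y_j \ran
 = \lan y_j, \eps_j \ran - \lan \nabla_j K_t(y), i y_j \ran . $$
Substituting into \eqref{gradtau} and using $\mu(x(t)) = \mu(y(t))$ gives
\begin{align*}
 \partial_{\tau_j} F
 &= r_j - \av \Big( \frac{d}{dt} \big( t \mu_j(y) \big) \Big)
   + \av \big( t \lan y_j,\eps_j \ran \big) \\
 &= r_j - \mu_j(y(2\pi)) + O( \| y \| \, \| \eps \| ) .
\end{align*}
Hence $\mu(y(2\pi)) = r + O(m^{-1/2})$. Finally $\mu(y(0)) = \mu(y(2\pi))$,
because $x$ is a loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upstairs}]
Suppose that the flow of an invariant Hamiltonian $K$ displaces
$\mu^{-1}(r)$. The set swept out by $\mu^{-1}(r)$ is compact. After
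multiplying $K$ by an invariant cutoff function equal to $1$ near this set,
and reparametrizing time, we may assume that $K \in C_c^\infty((0,2\pi)
\times X)$ and that $\phi$ displaces $\mu^{-1}(r)$. For each $m$ let
$y^{(m)}$ be a path as in Proposition \ref{approx}. Since $\mu$ is proper,
a subsequence of the points $y^{(m)}(0)$ converges to some $z \in
\mu^{-1}(r)$. Along this subsequence $y^{(m)}(2\pi)$ converges to
$\phi(z)$. So $\phi(z) \in \mu^{-1}(r)$ as well, a contradiction.
\end{proof}

\section{Potentials of toric moment fibers} \label{fibers}

In this section we deduce Theorem \ref{main}. Put $r_j = l_j(\lambda)/2\pi$.
By \eqref{dict}, the inverse image of $L_\lambda$ in $X$ is the torus
$\mu^{-1}(r)$.

\subsection{Critical points}

\begin{lemma} \label{crit}
If $W_\lambda^G$ has a critical point, then $r$ is $G$-balanced.
\end{lemma}

\begin{proof}
At a critical point $\beta$ we have
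$$ \sum_j e^{\lan v_j,\beta \ran} q^{2\pi r_j} v_j = 0
 \quad \text{in } \ft \otimes \Lambda_0 . $$
Each $e^{\lan v_j,\beta \ran}$ is an element of $\Lambda_0$ with non-zero
constant term. Fix $a \in \{ r_1,\ldots,r_N \}$ and let $\zeta_j \in \C$ be
the coefficient of $q^{2\pi a}$ in $e^{\lan v_j,\beta \ran} q^{2\pi r_j}$.
Then $\sum_j \zeta_j v_j = 0$, with $\zeta_j \neq 0$ if $r_j = a$ and
$\zeta_j = 0$ if $r_j > a$. By \eqref{dict}, the vector $\zeta$ lies in the
complexification of
$$ U = \{ w \in \g \mid w_j = 0 \text{ whenever } r_j > a \} . $$
So no coordinate $w_j$ with $r_j = a$ vanishes identically on $U$, and
these coordinates are all non-zero on an open dense subset of $U$. Since
$G$ is a subtorus, $U$ is a rational subspace, and this subset contains a
rational vector. Clearing denominators gives $w^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the standard lifting of Hamiltonians from a quotient, as in
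\cite{wood}, \cite{am}. Suppose that the flow of a time-dependent
Hamiltonian on $X \qu G$ displaces $L_\lambda$. Because the stabilizers are
finite, $\Phi^{-1}(0)$ is a closed submanifold of $X$, and the Hamiltonian
pulls back to a smooth invariant function on it. Extend this function to
$X$ and average over $G$. The flow of the resulting invariant Hamiltonian
preserves $\Phi^{-1}(0)$, and by the definition of the reduced symplectic
form it covers the given flow. It exists on $\Phi^{-1}(0)$ for as long as
the given flow does, since the projection to $X \qu G$ is proper. Hence it
displaces $\mu^{-1}(r)$. This contradicts Lemma \ref{crit} and Theorem
\ref{upstairs}.
\end{proof}

\subsection{Bulk deformations} \label{bulksec}

For $\alpha \in \Lambda_0^N$ the {\em bulk-deformed potential} is
$$ W^G_{\lambda,\alpha}(\beta) = \sum_j
 e^{\alpha_j + \lan v_j,\beta \ran} q^{l_j(\lambda)} . $$
The proof of Lemma \ref{crit} used only that the coefficients of the powers
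$q^{l_j(\lambda)}$ have non-zero constant terms, so it applies to
$W^G_{\lambda,\alpha}$. Moreover, Theorem \ref{upstairs} makes no
assumption on stabilizers. We therefore recover the non-displaceability
statement of \cite[Theorem 7.1]{wood}, in the form given by Wilson-Woodward
\cite[Theorem 1.1]{ww}, which allows singular quotients.

\begin{corollary}
Let $G \subset H$ be any subtorus. If $W^G_{\lambda,\alpha}$ has a critical
point for some $\alpha$, then no $G$-invariant time-dependent Hamiltonian
displaces the inverse image of $L_\lambda$ in $X$.
\end{corollary}

Conversely, if $r$ is $G$-balanced then the $j$-th coordinate of $\sum_a
q^{2\pi a} w^a \in \g \otimes \Lambda_0$ has the form $e^{\alpha_j}
q^{l_j(\lambda)}$ for some $\alpha_j \in \Lambda_0$, and $\beta = 0$ is a
critical point of $W^G_{\lambda,\alpha}$. Thus the linking argument detects
exactly the same fibers as the bulk-deformed potentials.

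\end{document}
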